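# A Monte Carlo Generator for Enhanced Pomeron Graphs of All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is given which generates cut pomerons in hadronic and nuclear collisions with all enhanced graphs summed, including every pomeron loop. It applies to eikonal multi-pomeron vertices with arbitrary non-negative soft and hard propagators, produces events of unit weight, and has quadratic cost per trial. The probability of any rapidity-gap veto is reproduced exactly. The same holds, for every rapidity, for the joint distribution of all chains of cut pomerons crossing that rapidity. The chains which join projectile and target are shown to form the backbone of a directed percolation model.

## 1 Introduction

Multiparticle production at high energy is commonly simulated by cutting pomeron graphs according to the Abramovskii-Gribov-Kancheli (AGK) rules [1] and converting the cut pomerons into strings. As the energy rises, *enhanced* graphs, in which pomerons interact with each other, can no longer be neglected. Their contributions alternate in sign, whereas an event generator needs probabilities. DPMJET-III [2] therefore replaces the full amplitude by recursive subdivisions of soft pomerons. Its authors regard a complete calculation as unsuitable for Monte Carlo use and describe their procedure as a first step.

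The most complete Monte Carlo treatment since then is Ostapchenko's [3–5], used in QGSJET-II and QGSJET-III. It employs the eikonal vertices of [6,7] and sums nets of pomerons and loop sequences. Loops whose sides are joined by further pomerons, and loops coupled to the hadrons by further pomerons, are estimated to be small and are omitted [4].

All loops have been included for particular cross sections. Building on the relation of Reggeon theory to Markov processes and percolation [8], Kolevatov, Boreskov and Bravina computed total, elastic and single diffractive cross sections [9]. General final states are described by cut Reggeon field theory [10]. Cardy [11] sought a stochastic form of that theory and found that the AGK weights do not correspond to positive probabilities in his two-color percolation model. Braun [12] recently encountered cut-pomeron weights of both signs in its tree approximation.

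This paper describes a generator which omits no graph and uses only positive probabilities. Section 2 states the rules and the results, Sect. 3 contains the construction and the proofs, and Sect. 4 compares with known results.

## 2 The Concept of the Generator

A collision at fixed impact parameter is specified by $n_s$ *sources*, those of the projectile at rapidity $Y$ and those of the target at rapidity $0$. A multi-pomeron vertex has a position $x=(y,\vec b,\tau)$, where $0<y<Y$ and $\tau$ is an optional label, such as a range of virtuality. Vertices are integrated in order of rapidity with $d\mu=G\,dy\,d^2b$, summed over $\tau$. The coupling $G\ge0$ may depend on $x$. We restrict $\vec b$ to an arbitrarily large disc and assume that $\nu=\int d\mu$ is finite.

The pomeron between a point $i$ and a lower point $j$ has an eikonal $\chi_{ij}\ge0$, which is otherwise arbitrary. Real parts of amplitudes are neglected. The pomerons attached to a vertex from above form its *upper leg*, and those attached from below its *lower leg*.

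In the elastic $S$-matrix element $S(\chi,G)$, $k$ pomerons between two points contribute $(-\chi_{ij})^k/k!$. A vertex contributes $-d\mu$, and neither of its legs may be empty. These are the eikonal vertices of [6,7], with the $1\to1$ vertex included (see Sect. 3.6). Pomerons are summed before vertices.

In a cut graph, each pomeron is left of the cut, right of it, or cut. The respective weights are $-\chi$, $-\chi$ and $2\chi$, with $1/k!$ for $k$ identical pomerons. There are two kinds of vertex.

* An uncut vertex has weight $-d\mu$. Both legs are non-empty, and all its pomerons lie on the same side of the cut.
* A cut vertex has weight $d\mu/2$. Each leg contains a cut pomeron, or else both a left and a right pomeron. In the latter case it is called a *gap leg*.

A *configuration* $\Gamma$ consists of the cut vertices and cut pomerons. Its weight $W(\Gamma)$ is the sum over everything uncut. Sums over $\Gamma$ include the integrals over its vertices.

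A *veto* assigns a factor $z_{ij}\in[0,1]$ to each cut pomeron and $\zeta_x\in[0,1]$ to each cut vertex. We write

$$W_z(\Gamma)=W(\Gamma)\prod z_{ij}\prod\zeta_x ,\qquad Z=\sum_\Gamma W_z(\Gamma). \tag{1}$$

Setting factors to zero imposes any number of rapidity gaps, or forces chosen nucleons to be spectators. Without a veto, $z=\zeta=1$.

A *chain* is a connected sequence of cut pomerons descending in rapidity. The *cone at $y$* is the union of all chains crossing $y$, together with their vertices. It contains the cut pomerons present at $y$ and all their ancestors and descendants, and it may contain any number of loops. The *backbone* is the union of all chains from the projectile to the target. It is part of every cone.

**Theorem 1.** The sum over vertices converges, $W(\Gamma)\ge0$ for every $\Gamma$, and $\sum_\Gamma W(\Gamma)=1$.

**Theorem 2.** For any veto, a trial of the generator of Sect. 3.4 is accepted with probability exactly $Z$. For every $y$, the cone at $y$ of an accepted event has exactly the distribution implied by $W_z/Z$. A trial takes on average $O((\nu+n_s)^2)$ evaluations of $\chi$ and draws of standard random variables.

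The generator does not depend on $y$, so one event sample serves for all rapidities. Its exact predictions include:

* the inclusive density of cut pomerons;
* the distribution of their number and end points at any one rapidity;
* the distribution of the wounded nucleons in either nucleus;
* the distribution of the entire backbone.

Joint distributions of cones at different rapidities are in general not exact. Section 3.7 explains the obstacle.

**Theorem 3.** Without a veto, the backbone is distributed as in the following random graph. Vertices form a Poisson process of density $G/2$, and each pair of points is joined by an independent Poisson number of pomerons with mean $2\chi_{ij}$. The probability of a non-empty backbone is $1-S(2\chi,G/2)$.

## 3 Components of the Generator

### 3.1 The Sum over Uncut Pomerons

We introduce four conditions on a leg, called *colors*. The indicator $[0]$ allows no pomerons, $[L]$ allows only left ones, $[R]$ only right ones, and $[C]$ allows anything. An empty leg satisfies all four. The condition on a leg of a cut vertex is then $X=[C]-[L]-[R]+[0]$. The complete vertex, written as upper leg $\otimes$ lower leg, is $d\mu$ times

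$$-([L]-[0])\otimes([L]-[0])-([R]-[0])\otimes([R]-[0])+\tfrac{\zeta}{2}\,X\otimes X . \tag{2}$$

Physical sources have color $C$. The two lemmas below and the argument of Sect. 3.4 also allow sources of color $L$ or $R$.

Identify $0,L,R,C$ with the vectors $(0,0),(1,0),(0,1),(1,1)$. The uncut pomerons between legs of colors $a$ and $a'$ sum to $\exp(-\chi\,a\cdot a')$. Cut pomerons require $a=a'=C$, and their positive weights sum to $e^{2z\chi}$. Each pair of legs thus contributes at most 1.

The moduli of the coefficients in (2) add up to at most 16. Once uncut pomerons are summed, the remaining series is therefore absolutely convergent, with bound $e^{16\nu}$. This justifies all rearrangements below.

Now fix $\Gamma$, with $v$ cut vertices and $k_{ij}$ cut pomerons between $i$ and $j$. A leg carrying a cut pomeron places no condition on uncut ones. A gap leg requires at least one on each side. No pomeron joins a left vertex to a right vertex, so the left and right sums factorize and are equal:

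$$W(\Gamma)=2^{-v}A(\Gamma)^2\prod_{ij}\frac{(2\chi_{ij})^{k_{ij}}}{k_{ij}!},\qquad A(\Gamma)=\sum_I(-1)^{|I|}S(\Gamma,I). \tag{3}$$

Here $I$ runs over the subsets of gap legs. The uncut sum $S(\Gamma,I)$ has as additional sources the legs in $I$ and all legs carrying cut pomerons. Equation (3) proves $W\ge0$ and gives $W(\emptyset)=S^2$.

### 3.2 The Three-Color Cascade

Let $\eta$ be a set of points with colors $a_j\in\{L,R,C\}$ which contains the target sources. For a point $x$, define the following sums over the points $j\in\eta$ below $x$:

$$N_L=\sum_{a_j=L,C}\chi_{xj},\qquad N_R=\sum_{a_j=R,C}\chi_{xj},\qquad M=\sum_{a_j=C}z_{xj}\chi_{xj}.$$

Put

$$f_L=e^{-N_L},\quad f_R=e^{-N_R},\quad f_C=f_Lf_Re^{2M},$$

$$g=(1-f_L)(1-f_R),\qquad h=f_C-f_Lf_R .$$

Thus $g$ is the weight of a gap leg and $h$ that of a leg with at least one cut pomeron. Define the rates

$$\rho_C=\tfrac{\zeta}{2}(g+h),\qquad \rho_L=1-f_L-\rho_C,\qquad \rho_R=1-f_R-\rho_C . \tag{4}$$

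These rates are non-negative. For $\rho_C$ this is evident. The numbers $\alpha=e^{M-N_L}$, $\beta=e^{M-N_R}$ and $\delta=e^{-M}$ lie in $(0,1]$, and $f_L=\alpha\delta$, $f_R=\beta\delta$, $f_C=\alpha\beta$. For $\zeta=1$,

$$4\rho_L=(1-\alpha)(1+\beta)(1+\delta)+(1+\alpha)(1-\beta)(1-\delta)\ge0 . \tag{5}$$

Lowering $\zeta$ only increases $\rho_L$, and the same argument applies to $\rho_R$. Note also that $f_a\le1$ and $\rho=\sum_a\rho_a\le2$.

The *target cascade* starts from the target sources and runs upward in rapidity. It adds a point of color $a$ at $x$ with probability $\rho_a(x)\,d\mu$. The *projectile cascade* $\eta'$ is its mirror image. Primed quantities at $x$ are computed from the points of $\eta'$ above $x$.

**Lemma 1.** $Z$ is the mean of $\prod_{i\in\mathrm{projectile}}f_{a_i}(i)$ over the target cascade.

*Proof.* Fix the colors of all upper legs in (2). Let $\eta$ consist of the target sources and the vertices whose upper color is not $0$. Every pomeron starts from exactly one lower leg or projectile source, so the sum over pomerons factorizes over these. A lower leg or projectile source of color $a$ gives $f_a$, with $f_0=1$. In particular, $X$ gives $g+h$.

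What remains of (2) is the following expression for the upper leg:

$$(1-f_L)([L]-[0])+(1-f_R)([R]-[0])+\rho_CX=\sum_a\rho_a\,([a]-[0]). \tag{6}$$

Vertices of upper color $0$ affect no other factor, so they exponentiate. The weight of $\eta$ is therefore

$$\exp\Big(-\int\rho\,d\mu\Big)\prod_{\text{vertices }x\in\eta}\rho_{a_x}(x), \tag{7}$$

multiplied by the projectile factors. Expression (7) is the probability density of the cascade. ∎

If there is no veto and all points so far have color $C$, then $N_L=N_R=M$. Hence $f_C=1$ and $\rho_L=\rho_R=0$, so no other color ever appears. Lemma 1 gives $Z=1$, which completes the proof of Theorem 1.

### 3.3 The Cone at a Fixed Rapidity

A $C$-point $x$ is said to *emit* if it is joined to each lower $C$-point $j\in\eta$ by an independent Poisson number of cut pomerons with mean $2z_{xj}\chi_{xj}$. An outcome $d$ has probability $e^{-2M}w(d)$, where for any set of cut pomerons

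$$w=\prod_{ij}\frac{(2z_{ij}\chi_{ij})^{k_{ij}}}{k_{ij}!}.$$

A chain arriving at a vertex is continued by the following rule.

> **Continuation rule.** With probability $g/(g+h)$ no cut pomeron leaves the vertex. Otherwise the vertex emits, conditioned on a non-empty outcome.

Since $e^{2M}-1=h/(f_Lf_R)$, the probabilities $q(d)$ of this rule satisfy

$$\rho_C\,q(\emptyset)=\tfrac{\zeta}{2}\,g,\qquad \rho_C\,q(d)=\tfrac{\zeta}{2}\,f_Lf_R\,w(d)\quad(d\ne\emptyset). \tag{8}$$

We shall also need the absorption factor

$$K(\eta',\eta)=\exp\Big(-\sum_{i\in\eta'}\ \sum_{j\in\eta\text{ below }i}\chi_{ij}\,a_i\cdot a_j\Big).$$

**Lemma 2.** The sum of $W_z$ over all configurations with a given cone $H$ at $y$ equals the probability density with which the following steps accept and produce $H$.

1. Grow $\eta$ upward to $y$ and, independently, $\eta'$ downward to $y$.
2. Accept with probability $\prod_{i\in\eta'}f_{a_i}(i)$, and let each $C$-point of $\eta'$ emit.
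3. Continue the resulting pomerons downward by the continuation rule and upward by its mirror image, applying the rule once at each vertex reached.

*Proof.* Consider a vertex of $H$ below $y$. Its upper leg already contains a cut pomeron and is otherwise unrestricted, so it has color $C$. Every cut pomeron leaving it downward belongs to $H$. Its weight, with the uncut pomerons of its lower leg summed, is therefore given by (8).

Any other vertex below $y$ has no pomeron of $H$ in its lower leg. That leg is summed freely and gives (6). Thus the region below $y$ contributes the cascade density (7), multiplied by $q(d_x)$ for each vertex $x$ of $H$. The region above $y$ contributes the mirror expression.

Only the pomerons crossing $y$ remain. The uncut ones give $K(\eta',\eta)$. The cut ones are fixed by $H$ and give $w$. The product $Kw$ is the probability of step 2. ∎

### 3.4 The Generation of an Event

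Lemma 2 refers to one chosen rapidity. The following generator realizes it at all rapidities.

1. Grow the target cascade $\eta$ up to $Y$. Accept the trial with probability $\prod_{i\in\mathrm{projectile}}f_{a_i}(i)$.
2. Start $\eta'$ with the projectile sources, and let those of color $C$ emit.
3. Sweep downward from $Y$ to $0$, performing three kinds of move.
   * (a) On reaching a vertex of $\eta$ at which a cut pomeron ends, apply the continuation rule. If the vertex emits, include it also in $\eta'$, with color $C$.
   * (b) Add auxiliary points of colors $L$, $R$ and $C$ to $\eta'$ at the rates $\rho'_Lf_L$, $\rho'_Rf_R$ and $\rho'_Cf_Lf_R$ per $d\mu$. They do not emit.
   * (c) Add points of color $C$ to $\eta'$ at the rate $\zeta g'h/2$ per $d\mu$. Each emits, conditioned on a non-empty outcome. These are cut vertices with an upper gap leg.
4. Output the cut pomerons and their end points.

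*Proof of Theorem 2.* The acceptance probability is given by Lemma 1. The main step is to show that the generator is symmetric under exchange of projectile and target, although its definition is not.

The total rate of moves (b) and (c) is $\sum_a\rho'_af_a-\zeta hh'/2$. Adding the rate $\rho$ of step 1 and using (4), we obtain

$$\begin{aligned}\Lambda={}&\rho+\rho'-(1-f_L)(1-f'_L)-(1-f_R)(1-f'_R)\\&+\tfrac{\zeta}{2}\big[(g+h)(g'+h')-hh'\big].\end{aligned} \tag{9}$$

A *history* consists of $\eta$, $\eta'$ and the cut pomerons. These run from $C$-points of $\eta'$ to lower $C$-points of $\eta$. A vertex belongs to both sets precisely when it has cut pomerons on both sides.

Multiply the probabilities of all steps, using (8) for move (a). Each point of $\eta'$ supplies a factor $f_L$, $f_R$ or $f_Lf_R$ according to its color, and these factors combine to $K$. An accepted history therefore has the density

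$$\exp\Big(-\int\Lambda\,d\mu\Big)\;K(\eta',\eta)\;w(\text{all cut pomerons})\prod_{\text{vertices}}c_x , \tag{10}$$

with the following vertex factors.

| Vertex belongs to | Cut pomerons attached | $c_x$ |
|---|---|---|
| $\eta$ and $\eta'$ | above and below | $\zeta/2$ |
| $\eta$ only | above | $\zeta g/2$ |
| $\eta'$ only | below | $\zeta g'/2$ |
| $\eta$ only | none | $\rho_{a_x}$ |
| $\eta'$ only | none | $\rho'_{a_x}$ |

The set of histories and the expressions (9) and (10) are unchanged by mirror reflection. Hence the mirror generator, which first grows $\eta'$ and then sweeps upward, produces accepted histories with the same density. This holds for any colors of the sources.

Now fix $y$ and condition on $\eta_{<y}$, the part of the cascade of step 1 below $y$. The remainder of step 1, step 2, and the sweep down to $y$ constitute the generator on the interval $(y,Y)$ with $\eta_{<y}$ as its target. By the symmetry just proved, we may replace this part by its mirror image.

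The mirror image grows a free projectile cascade down to $y$. It accepts with probability $\prod_{j\in\eta_{<y}}f'_{a_j}(j)$, which is the same product of pair factors as in step 2 of Lemma 2. It then draws the same Poisson numbers of pomerons across $y$ and continues them upward by the mirror rule. Below $y$, the original sweep continues them downward.

Pomerons started by move (c) below $y$, or by its mirror image above $y$, are not in the cone. They also have no influence on it, because the outcome of the continuation rule can be drawn in advance for every $C$-vertex. The cone is thus produced exactly as in Lemma 2.

Finally, the rates in step 1 and in moves (b) and (c) total at most 2 in each case. Both processes can be sampled exactly by thinning Poisson processes of mean size $2\nu$, without any grid. Each candidate point or source needs a bounded number of passes over the other points. This gives the stated cost. ∎

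### 3.5 Non-Diffractive Interactions

*Proof of Theorem 3.* Without a veto all points have color $C$. The backbone consists of descendants of the projectile, so it is determined by steps 1, 2 and 3(a).

Draw the outcome of the continuation rule for each vertex as soon as step 1 creates it. Call a point *grounded* if it is a target source or if one of these pomerons joins it to a lower grounded point. Consider a new vertex $x$ with a given non-empty set $d$ of pomerons to grounded points. Summing (8) over its pomerons to all other points, we find that it appears at the rate

$$\tfrac12\,w(d)\exp\Big(-2\sum_{j\text{ grounded}}\chi_{xj}\Big). \tag{11}$$

This rate depends on the grounded points alone. It is also the rate at which such vertices appear in the random graph of Theorem 3. In both cases the projectile is attached by independent Poisson numbers with mean $2\chi$. The backbones therefore have the same distribution.

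Next apply Lemma 1 with all sources of color $L$. Then $Z=S(\chi,G)$, and the cascade has the single rate $1-e^{-N_L}$. This is the rate of grounded vertices in a random graph with density $G$ and Poisson means $\chi$. Hence $S(\chi,G)$ is the probability that this graph has no chain from projectile to target. Substituting $2\chi$ and $G/2$ completes the proof. ∎

If an event is called non-diffractive when it contains such a chain, integration over the impact parameter gives the all-order relation

$$\sigma_{\rm nd}(\chi,G)=\tfrac12\,\sigma_{\rm tot}(2\chi,G/2). \tag{12}$$

With this definition, events in which the rapidity range is covered only by overlapping diffractive systems do not count as non-diffractive.

### 3.6 Hard Interactions, Nuclei and Photons

The proofs use no property of $\chi$ other than its sign. It may therefore be a sum of soft and hard terms with arbitrary slopes and intercepts. Each generated pomeron is then assigned to one term in proportion to that term's size. In contrast to [2], hard pomerons take part in all enhanced graphs.

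It is customary to omit the $1\to1$ vertex and to use the propagator $\chi_0=\chi+\chi G\chi+\cdots$ instead. For a Regge pole, passing from $\chi_0$ to $\chi$ only lowers the intercept [7], so $\chi\ge0$ holds for every $G$. For other choices of $\chi_0$, such as those with a minimal rapidity length [5], the sign of $\chi$ has to be checked. Alternatively, $\chi$ itself can be parametrized.

For nuclei the sources are the nucleons. Their positions and diffractive eigenstates are sampled before step 1, as in the usual Gribov-Glauber procedure. A resolved photon enters through a sampled hadronic fluctuation, provided its coherence length is large. Hadron-hadron, hadron-nucleus, nucleus-nucleus and resolved-photon collisions are thus covered by the same algorithm, including enhanced graphs which span several nucleons.

### 3.7 Interference across Rapidity Gaps

Take one projectile source $P$ and one target source $T$. Let a cut pomeron from $P$ end at a vertex 1, and let another run from a lower vertex 2 to $T$. To lowest order in $G$, (3) gives

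$$A\propto(1-e^{-\chi_{1T}})(1-e^{-\chi_{P2}})-e^{-\chi_{1T}-\chi_{P2}}(1-e^{-\chi_{12}}). \tag{13}$$

This amplitude can vanish where the density (10) is positive. The generator therefore does not reproduce all correlations between different cones, already at order $G^2$.

In particular, the probabilities of gaps and of empty events must be taken from the acceptance rates of vetoed runs, where they are exact. They should not be counted in an unvetoed sample. Exclusive patterns of occupied and empty intervals follow from vetoed runs by inclusion and exclusion.

Some restriction of this kind is unavoidable for general eikonals.

**Proposition 4.** Suppose a randomized polynomial-time algorithm takes finite tables of $\chi$ and $G$ as input and produces every labeled topology of $\Gamma$ with its correct probability to within 0.1%. Then the polynomial hierarchy of complexity theory collapses.

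*Proof.* We follow the pattern of argument in [13]. For a bipartite graph with $n$ nodes and maximal degree 3, let $Q=\sum_I(-1/2)^{|I|}$, summed over its independent sets. Approximating $|Q|$ within a factor 1.01, with any answer allowed if $Q=0$, is #P-hard. This is Theorem 1 of [14], which applies because $-1/2<-4/27$.

Assign to each node a label $\tau$ of total measure $\epsilon=2^{-5n}$. Place one class of nodes above $Y/2$ and the other below. Set $\chi=\ln2$ between each vertex and each of $P$ and $T$, $\chi=3n\ln2$ between adjacent nodes, and $\chi=0$ otherwise.

Consider the topology with one cut vertex of each label, in which each upper vertex is joined to $P$ and each lower vertex to $T$ by one cut pomeron. By (3) its probability is $(\epsilon\ln2)^nA^2$. Terms with uncut vertices change each $S(\Gamma,I)$ by at most $e^{4n\epsilon}-1$. If $e(I)$ denotes the number of edges within $I$, then

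$$2^nA=\sum_I(-\tfrac12)^{|I|}\,2^{-3n\,e(I)}+O(n\,8^{-n})=Q+O(4^{-n}).$$

A non-zero $Q$ has modulus at least $2^{-n}$. For large $n$, the probability of this topology therefore determines $|Q|$ to the required accuracy.

By Stockmeyer's theorem, the output probabilities of a polynomial-time sampler can be approximated to any fixed relative accuracy within the polynomial hierarchy [15]. This would solve a #P-hard problem at a fixed level of the hierarchy. By Toda's theorem [15], $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$, so the hierarchy would collapse. ∎

The proposition concerns rare configurations and specially chosen eikonals. It does not exclude good approximations to the remaining correlations for physical parameters.

## 4 Comparison to Known Results

For $G=0$ only step 2 produces pomerons. The result is the Poisson distribution of the Gribov-Glauber model.

At first order in $G$, move (c) has the rate

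$$\tfrac12(1-e^{-\chi_{Px}})^2(1-e^{-2\chi_{xT}})\,d\mu ,$$

in agreement with the high-mass diffraction formula, Eq. (24) of [4]. For a leg with a small total eikonal $N$, the terms of order $N^2$ with zero, one and two cut pomerons are $N^2$, $-4N^2$ and $2N^2$. These are the AGK ratios.

Without a veto, Lemma 2 shows that the number of cut pomerons at $y$ is Poisson distributed with the random mean $2\sum_{i\in\eta',j\in\eta}\chi_{ij}$. This is the form used by Mueller and Salam for dipole cascades [16]. Since $\eta$ and $\eta'$ are independent, the inclusive density factorizes into quantities of the isolated projectile and target. The generator thus respects the AGK cancellation at every rapidity.

With sources of color $L$ only, Lemma 1 is a continuum version of the percolation representation of the uncut theory [8]. The use of left, right and cut degrees of freedom goes back to [10], and the idea of treating them as colors to [11]. Inequality (5) supplies, for eikonal vertices, the positive process with AGK weights which was not obtained there.

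Negative weights of irreducible cut graphs, as noted in [4,12], do not conflict with Theorem 1. Such graphs are terms of $\ln Z$, whereas the squares (3) are terms of $Z$. Equation (13) also shows that superposing a Poisson number of independent cut graphs cannot be exact, since two diffractive systems may each occur separately but never together.

## 5 Conclusions

Enhanced pomeron graphs with eikonal vertices can be summed completely in a Monte Carlo procedure. The generator described here includes all nets and loops, treats soft and hard pomerons alike, and applies to hadrons, nuclei and resolved photons. It gives exact veto probabilities and exact cones at every rapidity, with no truncation in the coupling and no negative weights. The non-diffractive backbone reduces to a single random graph.

Correlations between different cones are not reproduced in general, and a veto of probability $Z$ requires on average $1/Z$ trials per event. The results hold at the level of cut pomerons, so energy-momentum sharing and string fragmentation have to be supplied by the host program. The algorithm has not been implemented or tuned, and no claim is made about agreement with data.

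## References

1. V.A. Abramovskii, V.N. Gribov, O.V. Kancheli: Sov. J. Nucl. Phys. **18**, 308 (1974)
2. S. Roesler, R. Engel, J. Ranft: *The Monte Carlo Event Generator DPMJET-III*, hep-ph/0012252
3. S. Ostapchenko: *Enhanced Pomeron diagrams: re-summation of unitarity cuts*, hep-ph/0612175
4. S. Ostapchenko: *Total and diffractive cross sections in enhanced Pomeron scheme*, arXiv:1003.0196
5. S. Ostapchenko: arXiv:1010.1869 (QGSJET-II); arXiv:2401.06202 (QGSJET-III)
6. J.L. Cardy: Nucl. Phys. B **75**, 413 (1974)
7. A.B. Kaidalov, L.A. Ponomarev, K.A. Ter-Martirosyan: Sov. J. Nucl. Phys. **44**, 468 (1986)
8. P. Grassberger, K. Sundermeyer: Phys. Lett. B **77**, 220 (1978); J.L. Cardy, R.L. Sugar: J. Phys. A **13**, L423 (1980)
9. R.S. Kolevatov, K.G. Boreskov, L.V. Bravina: arXiv:1105.3673; R. Kolevatov, K. Boreskov: arXiv:1311.7654
10. P. Suranyi: Phys. Rev. D **12**, 2124 (1975); M. Ciafaloni, G. Marchesini, G. Veneziano: Nucl. Phys. B **98**, 493 (1975); J. Cardy, P. Suranyi: Phys. Rev. D **13**, 1064 (1976)
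11. J. Cardy: *Cut Reggeon Field Theory as a Stochastic Process*, arXiv:2104.09735
12. M.A. Braun: *Probabilities for cut local pomerons*, arXiv:2612.16228
13. S. Aaronson, A. Arkhipov: Theory of Computing **9**, 143 (2013)
14. I. Bezáková, A. Galanis, L.A. Goldberg, D. Štefankovič: *Inapproximability of the independent set polynomial in the complex plane*, arXiv:1711.00282
15. L. Stockmeyer: SIAM J. Comput. **14**, 849 (1985); S. Toda: SIAM J. Comput. **20**, 865 (1991)
16. A.H. Mueller, G.P. Salam: Nucl. Phys. B **475**, 293 (1996)
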